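\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lE}[2]{E_{#1}^{(#2)}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Inv}{\mathrm{Inv}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Crystal invariant theory via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brubaker, Frieden, Pylyavskyy, and Scrimshaw showed that both the rational and the polynomial invariants of the geometric crystal operators on $m \times n$ matrices are freely generated by the non-trivial entries of a product of $m$ bidiagonal matrices. Their proof uses geometric RSK, a dense orbit theorem, and the fundamental theorem of loop symmetric functions. We give a short, self-contained proof that uses none of these. Differentiating the operators gives $m-1$ linear differential equations for an invariant. After a triangular change of variables, both statements follow by comparing coefficients in these equations.
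\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One of the oldest ways to find the invariants of $\SL_m$ is to differentiate the action along one-parameter subgroups and solve the resulting linear differential equations. An account of this method, which goes back to Cayley and Lie, can be found in~\cite{Olver}.

The geometric crystal operators of Berenstein and Kazhdan~\cite{BK00} are one-parameter groups of birational maps. Their invariants on the space of $m \times n$ matrices were determined by Brubaker, Frieden, Pylyavskyy, and Scrimshaw~\cite{BFPS}. In this paper, we show that the classical method gives a direct proof of their theorem.

\subsection{Main result}
\label{sec:intro main}

Fix $m,n \geq 1$, and let $\xx = (x_i^j)$ be an $m \times n$ matrix of indeterminates with rows $\xx_i = (x_i^1, \ldots, x_i^n)$. For $1 \leq i \leq m-1$, set
\[
A_i^r = x_{i+1}^1 \cdots x_{i+1}^{r-1} \, x_i^{r+1} \cdots x_i^n \quad (1 \leq r \leq n),
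\qquad\quad
\sigma_i^j = c \sum_{r \leq j} A_i^r + \sum_{r > j} A_i^r \quad (0 \leq j \leq n),
\]
where $c \in \CC^*$ is a parameter. The \defn{$\GL_m$-geometric crystal operator} $e_i^c$ transforms rows $i$ and $i+1$ by
\[
x_i^j \mapsto \frac{\sigma_i^j}{\sigma_i^{j-1}} \, x_i^j,
\qquad\quad
x_{i+1}^j \mapsto \frac{\sigma_i^{j-1}}{\sigma_i^j} \, x_{i+1}^j
\qquad\quad (1 \leq j \leq n),
\]
and fixes the other rows. Let $\Inv_e \subseteq \CC(x_i^j)$ be the field of rational functions $f$ such that $f(e_i^c(\xx)) = f(\xx)$ for all $i$ and $c$. Finally, define the $n \times n$ matrices
\[
W(\xx_i) = \begin{pmatrix}
x_i^1 & & & \\
1 & x_i^2 & & \\
& \ddots & \ddots & \\
& & 1 & x_i^n
\end{pmatrix},
\qquad\quad
M(\xx) = W(\xx_1) \cdots W(\xx_m),
\]
and call an entry of $M(\xx)$ \defn{non-trivial} if it is neither $0$ nor $1$.

\begin{thm}[{\cite[Thm.~1.1]{BFPS}}]
\label{thm:main}
\
\begin{enumerate}
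\item The field $\Inv_e$ is generated over $\CC$ by the non-trivial entries of $M(\xx)$, and these entries are algebraically independent.
\item The same entries generate $\Inv_e \cap \CC[x_i^j]$ as a $\CC$-algebra.
\end{enumerate}
\end{thm}

For instance, if $m=3$ and $n=2$, the generators are the three nonzero entries of
\[
M(\xx) = \begin{pmatrix}
x_1^1 x_2^1 x_3^1 & 0 \medskip \\
x_1^2 x_2^2 + x_1^2 x_3^1 + x_2^1 x_3^1 & x_1^2 x_2^2 x_3^2
\end{pmatrix}.
\]

\subsection{Geometric RSK and loop symmetric functions}
\label{sec:intro earlier}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{BFPS}. For part (1), it begins by showing that the geometric RSK correspondence~\cite{NY,OSZ} is an isomorphism of geometric crystals, which moves the problem to Gelfand--Tsetlin patterns. Theorems of Kanakubo--Nakashima~\cite{KanNak} and Kashiwara--Nakashima--Okado~\cite{KNO} then supply a dense orbit among the patterns of each shape, and a count of fiber dimensions finishes the argument. Part (2) is deduced by identifying the Weyl group action with the geometric $R$-matrix and applying the fundamental theorem of loop symmetric functions, which is proved with Lam in~\cite[App.~B]{BFPS}. These intermediate results are of independent interest. We neither use nor reprove them.

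\subsection{Bidiagonal factorizations and dominant monomials}
\label{sec:intro method}

We complete the non-trivial entries of $M(\xx)$ to a coordinate system by adding the monomials $x_1^j \cdots x_k^j$ with $k+j \leq m$. In these coordinates, the derivative of $e_i^c$ moves only the added monomials with $k=i$. Its coefficients are linearly independent over a suitable subfield, so a single differential equation removes all of these monomials from an invariant. This gives part (1). For part (2), the lowest degree terms of the same equations show that in a polynomial invariant, the exponents in the last column are weakly decreasing. This allows an induction on the number of columns.

Several ingredients have appeared before. The entries of $M(\xx)$ are loop elementary symmetric functions, introduced by Lam and Pylyavskyy~\cite{LP12}, and their invariance is the easier half of the theorem of~\cite{BFPS}. In~\cite[App.~B]{BFPS}, the products $x_1^j \cdots x_k^j$ occur as their leading terms, and monomials whose exponents weakly decrease down each column are called \defn{dominant}. Our Lemma~\ref{lem:dominant} is an elementary substitute for the dominance statement proved there for $R$-matrix invariants. Our coordinates are also close to a result of Barrios Rolan\'ia and Manrique~\cite{BM}, who parametrize the bidiagonal factorizations of a banded triangular matrix by a triangular array of entries of the factors. Everything we need is proved below.

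\subsection{Outline of paper}

In \S\ref{sec:setup}, we differentiate the geometric crystal operators and introduce the new coordinates. We prove Theorem~\ref{thm:main}(1) in \S\ref{sec:rational} and Theorem~\ref{thm:main}(2) in \S\ref{sec:polynomial}.

\subsection*{Notation}
We set $[b] = \{1, \ldots, b\}$, and empty products are equal to $1$. For $0 \leq j \leq n$, let $R_j$ be the polynomial ring over $\CC$ in the entries of the first $j$ columns of $\xx$, and let $K_j$ be its fraction field. Thus $R_0 = \CC$, $R_n = \CC[x_i^j]$, and $K_n = \CC(x_i^j)$.

\section{Derivations and coordinates}
\label{sec:setup}

\subsection{Derivatives of the geometric crystal operators}
\label{sec:derivations}

For $i \in [m-1]$, define a derivation of $K_n$ by
\begin{equation}
\label{eq:D}
D_i = \sum_{j=1}^n A_i^j H_i^j,
\qquad \text{where} \quad
H_i^j = x_i^j \frac{\partial}{\partial x_i^j} - x_{i+1}^j \frac{\partial}{\partial x_{i+1}^j}.
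\end{equation}
The operator $H_i^j$ multiplies each monomial by an integer, namely the exponent of $x_i^j$ minus the exponent of $x_{i+1}^j$.

\begin{lemma}
\label{lem:D}
\
\begin{enumerate}
\item The entries of $M(\xx)$ lie in $\Inv_e$.
\item If $f \in \Inv_e$, then $D_i f = 0$ for all $i \in [m-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts come from the identity $\sigma_i^j - \sigma_i^{j-1} = (c-1) A_i^j$.

For (1), it suffices to show that $e_i^c$ fixes $W(\xx_i) W(\xx_{i+1})$. The non-constant entries of this matrix are the products $x_i^j x_{i+1}^j$, which are visibly fixed, and the sums $x_i^{j+1} + x_{i+1}^j$ for $j \in [n-1]$. Such a sum changes by
\[
\frac{c-1}{\sigma_i^j} \left( x_i^{j+1} A_i^{j+1} - x_{i+1}^j A_i^j \right),
\]
and both terms in parentheses are equal to $x_{i+1}^1 \cdots x_{i+1}^j \, x_i^{j+1} \cdots x_i^n$.

For (2), note that at $c=1$, every $\sigma_i^j$ is equal to $\sigma_i = \sum_r A_i^r$. Hence $(\sigma_i^j/\sigma_i^{j-1})^{\pm 1}$ has value $1$ and derivative $\pm A_i^j/\sigma_i$ at $c=1$, and the chain rule gives
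\[
0 = \frac{d}{dc} f\bigl(e_i^c(\xx)\bigr) \Big|_{c=1} = \frac{D_i f}{\sigma_i}. \qedhere
\]
\end{proof}

\subsection{A triangular change of variables}
\label{sec:coordinates}

Expand the entry of $W(\xx_1) \cdots W(\xx_m)$ in position $(j, j+k-m)$. A nonzero term takes a diagonal entry from $k$ of the factors, say those numbered $i_1 < \cdots < i_k$, and a subdiagonal $1$ from each of the others. The factor numbered $i_t$ is preceded by $i_t - t$ subdiagonal steps, so the entry is
\begin{equation}
\label{eq:E}
\lE{k}{j} = \sum_{1 \leq i_1 < \cdots < i_k \leq m} \; \prod_{t=1}^k x_{i_t}^{j-(i_t-t)}.
\end{equation}
The entry is $1$ if $k = 0$, and $0$ if $k<0$ or $k>m$. The non-trivial entries of $M(\xx)$ are therefore the $\lE{k}{j}$ with $k \in [m]$, $j \in [n]$, and $k+j > m$.

\begin{dfn}
For $k \in [m]$ and $j \in [n]$, set $y_k^j = x_1^j \cdots x_k^j$ (with $y_0^j = 1$), and
\[
u_k^j = \begin{cases}
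\lE{k}{j} & \text{if } k+j > m, \\
y_k^j & \text{if } k+j \leq m.
\end{cases}
\]
We call $u_k^j$ \defn{auxiliary} if $k+j \leq m$.
\end{dfn}

\begin{lemma}
\label{lem:coordinates}
Let $j \in [n]$.
\begin{enumerate}
\item We have $R_{j-1}[u_1^j, \ldots, u_m^j] = R_{j-1}[y_1^j, \ldots, y_m^j]$.
\item The $u_k^\ell$ with $k \in [m]$ and $\ell \in [j]$ generate the field $K_j$ and are algebraically independent over $\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a term of~\eqref{eq:E}, the indices $t$ with $i_t = t$ form an initial segment $[s]$ of $[k]$, and the term is $y_s^j$ times a monomial in $R_{j-1}$. The only term with $s=k$ is $y_k^j$ itself. Thus, whether or not $u_k^j$ is auxiliary,
\[
u_k^j \in y_k^j + \sum_{s=0}^{k-1} R_{j-1} \, y_s^j.
\]
Solving for $y_1^j, \ldots, y_m^j$ in turn proves (1). Since $x_k^j = y_k^j/y_{k-1}^j$, it follows that $K_j = K_{j-1}(u_1^j, \ldots, u_m^j)$. By induction on $j$, the $mj$ elements in (2) generate $K_j$. They are algebraically independent because $K_j$ has transcendence degree $mj$.
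\end{proof}

We may therefore write every $f \in K_n$ as a rational function of the coordinates $u_k^j$. Let $\partial_k^j = \partial/\partial u_k^j$ denote the partial derivatives in this coordinate system, so that $f$ is independent of $u_k^j$ if and only if $\partial_k^j f = 0$.

By Lemma~\ref{lem:D}, the derivation $D_i$ annihilates the coordinates that are not auxiliary. By~\eqref{eq:D}, we have $D_i y_i^j = A_i^j y_i^j$, and $D_i y_k^j = 0$ for $k \neq i$. The chain rule now gives
\begin{equation}
\label{eq:D new}
D_i = \sum_{j=1}^{\min(m-i,n)} A_i^j \, u_i^j \, \partial_i^j.
\end{equation}

\section{Invariants of the geometric crystal operators}
\label{sec:invariants}

We now compare coefficients in the equations $D_i f = 0$, using~\eqref{eq:D new} in \S\ref{sec:rational} and~\eqref{eq:D} in \S\ref{sec:polynomial}.

\subsection{Rational invariants}
\label{sec:rational}

The whole argument can be seen in a small case.

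\begin{ex}
Let $m=3$ and $n=2$. The auxiliary coordinates are $u_1^1 = x_1^1$, $u_1^2 = x_1^2$, and $u_2^1 = x_1^1 x_2^1$, and~\eqref{eq:D new} reads
\[
D_2 = x_2^2 \, u_2^1 \, \partial_2^1,
\qquad\quad
D_1 = u_1^2 \left( u_1^1 \, \partial_1^1 + \frac{u_2^1}{u_1^1} \, \partial_1^2 \right).
\]
The equation $D_2 f = 0$ says that $f$ is independent of $u_2^1$. Then $D_1 f$ is a polynomial of degree at most one in $u_2^1$, so $D_1 f = 0$ forces $\partial_1^1 f = \partial_1^2 f = 0$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The non-trivial entries of $M(\xx)$ are invariant by Lemma~\ref{lem:D}(1), and algebraically independent by Lemma~\ref{lem:coordinates}(2). It remains to show that each $f \in \Inv_e$ is independent of the auxiliary coordinates. Suppose not, and let $i \in [m-1]$ be the largest subscript of an auxiliary coordinate on which $f$ depends. Set $q = \min(m-i,n)$, so that the auxiliary coordinates with subscript $i$ are $u_1^{\phantom{1}}\!{}$ replaced as follows: they are $u_i^1, \ldots, u_i^q$. Writing $D_i f = 0$ by means of~\eqref{eq:D new} and dividing by $x_i^{q+1} \cdots x_i^n$, we obtain
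\begin{equation}
\label{eq:relation}
\sum_{j=1}^q \left( x_i^{j+1} \cdots x_i^q \; u_i^j \; \partial_i^j f \right) x_{i+1}^1 \cdots x_{i+1}^{j-1} = 0.
\end{equation}

Let $F$ be the field generated over $\CC$ by the entries of $M(\xx)$ and the auxiliary coordinates with subscript at most $i$. It contains $f$, and hence each $\partial_i^j f$. For $j \leq q$, it also contains $u_i^j = y_i^j$ and $x_i^j = y_i^j/y_{i-1}^j$. So the expressions in parentheses in~\eqref{eq:relation} lie in $F$.

For $j < q$, the coordinate $u_{i+1}^j$ is auxiliary, so it equals $u_i^j x_{i+1}^j$ and is not among the generators of $F$. By Lemma~\ref{lem:coordinates}(2), the elements $x_{i+1}^1, \ldots, x_{i+1}^{q-1}$ are therefore algebraically independent over $F$. The left-hand side of~\eqref{eq:relation} is an $F$-linear combination of distinct monomials in these elements, so all of its coefficients vanish. Thus $\partial_i^j f = 0$ for every $j \in [q]$, contradicting the choice of $i$.
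\end{proof}

\subsection{Polynomial invariants}
\label{sec:polynomial}

\begin{lemma}
\label{lem:dominant}
If $j \in [n]$ and $f \in \Inv_e \cap R_j$, then $f \in R_{j-1}[y_1^j, \ldots, y_m^j]$.
\end{lemma}

\begin{proof}
Assume $f \neq 0$, and fix $i \in [m-1]$. Grade $R_n$ by giving $x_i^j$ degree $1$, $x_{i+1}^j$ degree $-1$, and all other variables degree $0$. Let $f_d$ be the nonzero homogeneous component of $f$ of lowest degree $d$. Since $f \in R_j$, we have
\[
0 = D_i f = \sum_{\ell < j} A_i^\ell H_i^\ell f + A_i^j H_i^j f.
\]
Each $H_i^\ell$ preserves the grading. The monomial $A_i^\ell$ has degree $1$ for $\ell < j$, whereas $A_i^j$ has degree $0$. The component of degree $d$ on the right-hand side is thus $A_i^j H_i^j f_d = d A_i^j f_d$, and so $d = 0$.

This holds for all $i$, so in every monomial of $f$, the exponents of $x_1^j, \ldots, x_m^j$ are weakly decreasing. Such a monomial is an element of $R_{j-1}$ times a product of nonnegative powers of $y_1^j, \ldots, y_m^j$.
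\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We show by induction on $j$ that every $f \in \Inv_e \cap R_j$ is a polynomial in the entries of $M(\xx)$. This is trivial for $j=0$. For $j \geq 1$, Lemmas~\ref{lem:dominant} and~\ref{lem:coordinates}(1) allow us to write $f$ as a finite sum
\[
f = \sum_{\alpha \in \mathbb{Z}_{\geq 0}^m} g_\alpha \, (u_1^j)^{\alpha_1} \cdots (u_m^j)^{\alpha_m}, \qquad g_\alpha \in R_{j-1}.
\]
By Lemma~\ref{lem:coordinates}(2), the $g_\alpha$ are rational functions of the coordinates $u_k^\ell$ with $\ell < j$, and the monomials in $u_1^j, \ldots, u_m^j$ are linearly independent over $K_{j-1}$.

By part (1) of the theorem, $\partial_k^\ell f = 0$ whenever $u_k^\ell$ is auxiliary. For $\ell = j$, this gives $\alpha_k g_\alpha = 0$, so the only $u_k^j$ that occur in the sum are entries of $M(\xx)$. For $\ell < j$, it gives $\partial_k^\ell g_\alpha = 0$, so each $g_\alpha$ is a rational function of the entries of $M(\xx)$. Hence $g_\alpha \in \Inv_e \cap R_{j-1}$. By induction, each $g_\alpha$ is a polynomial in the entries of $M(\xx)$, and therefore so is $f$.
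\end{proof}

\end{document}
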